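\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Only order polytopes have more than one\\ nonobtuse binary dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TN}{\mathcal{T}_{\mathcal{N}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ext}{\operatorname{ext}}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
Brandts, Dijkhuis, de Haan and K\v{r}\'{\i}\v{z}ek proved that for $n\geq 3$ the unit $n$-cube has, up to symmetry, exactly two nonobtuse triangulations without additional vertices, and they asked how many there are for other $0/1$-polytopes. We treat all $0/1$-polytopes, and we do not assume that the simplices meet face-to-face. A $0/1$-polytope that is not a Cartesian product has at most one dissection into nonobtuse $0/1$-simplices, and this dissection is automatically face-to-face. A product has such a dissection if and only if it is an order polytope. In that case all the simplices are path simplices, with one exception: the cube corner triangulation of a box whose edge lengths satisfy an explicit inequality. In particular, every dissection of the $n$-cube into nonobtuse $0/1$-simplices has either $n!$ or $\lceil n!({\rm e}-2)\rceil$ members.
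\end{abstract}
{\small{\bf Keywords:} dissection, triangulation, unit cube, $0/1$-polytope, order polytope, nonobtuse simplex, path simplex.\\[1mm]
{\bf Mathematics Subject Classification:} 52C22, 52B05, 52B12.}

\section{Introduction}
Let $I=[0,1]$. A point is called binary if it is a vertex of the unit cube $I^N$. A $0/1$-polytope is the convex hull of a set of binary points, and a binary simplex is a $0/1$-polytope that is a simplex. Their dimension may be less than $N$. A {\em dissection} of an $n$-dimensional $0/1$-polytope $P$ is a set of binary $n$-simplices with union $P$ and with pairwise disjoint relative interiors. It is a {\em triangulation} if any two of them meet in a common face, possibly empty. It is {\em nonobtuse} if none of them has an obtuse dihedral angle.

The standard triangulation of $I^n$ into $n!$ path simplices is nonobtuse. For $n\geq 3$, Brandts, Dijkhuis, de Haan and K\v{r}\'{\i}\v{z}ek \cite{BDHK} constructed a second nonobtuse triangulation $\TN^n$, which has
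\[ \NN(n)=1+n!\sum_{k=2}^n\frac{1}{k!}=\lceil n!({\rm e}-2)\rceil \]
simplices, and they proved that up to symmetry there is no third. They also asked which $0/1$-polytopes have nonobtuse triangulations, and how many \cite[Section 1.1]{BDHK}.

Their proof depends on two hypotheses. The polytope is a cube, so that its facets are cubes again, and the simplices meet face-to-face, so that each interior facet has a neighbor. In this paper we remove both. The result is stated in terms of the order polytopes of Stanley \cite{Sta}. For a partial order $\Pi$ on $[n]=\{1,\dots,n\}$, put
\[ O(\Pi)=\{x\in I^n : x_i\leq x_j \mbox{ whenever } i\preceq j \mbox{ in }\Pi\}. \]
We call a $0/1$-polytope an {\em order polytope} if it arises from some $O(\Pi)$ by repeating coordinates, adding constant coordinates, permuting coordinates, and applying reflections $x_k\mapsto 1-x_k$. If $\Pi$ is an antichain, we call it a {\em box}. We call $P$ a {\em product} if the coordinates can be split so that $P=P_1\times P_2$ with both factors of positive dimension.

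\medskip\noindent
{\bf Summary of the main results.} {\sl Let $P$ be a $0/1$-polytope of dimension $n\geq 1$.
\begin{itemize}
\item[{\rm (A)}] If $P$ is not a product, then it has at most one nonobtuse dissection, and this dissection is a triangulation.
\item[{\rm (B)}] If $P$ is a product, then it has a nonobtuse dissection if and only if it is an order polytope.
\item[{\rm (C)}] Let $P$ be an order polytope whose partial order $\Pi$ has $c$ connected components and $\ext(\Pi)$ linear extensions. Each dissection of $P$ into path simplices has $\ext(\Pi)$ members, and exactly $2^{c-1}$ of these dissections are triangulations. There are no other nonobtuse dissections, unless $n\geq 3$ and $P$ is a box whose edge lengths $\ell_1,\dots,\ell_n$ satisfy
\begin{equation}\label{box}
(n-1)\max_i \ell_i^{-2}\leq \ell_1^{-2}+\dots+\ell_n^{-2}.
\end{equation}
In that case the others are precisely the reflected copies of $\TN^n$. There are two of them if $n=3$, and $2^n$ if $n\geq 4$.
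\end{itemize}}

Thus the number of nonobtuse triangulations of $P$ is zero or a power of two not exceeding $2^{n-1}$, except for the boxes in (C). For the cube, (C) says that {\sl every nonobtuse dissection of $I^n$ is a copy of $\TN^n$ or consists of $n!$ path simplices}. Hence $\TN^n$ is the unique minimal nonobtuse dissection up to symmetry. Table 1 lists the first cases.
\[
\begin{array}{|l||r|r|r|r|r|}
\hline
n & 3 & 4 & 5 & 6 & 7\\
\hline\hline
\mbox{smaller size } \NN(n) & 5 & 18 & 87 & 518 & 3621\\
\hline
\mbox{larger size } n! & 6 & 24 & 120 & 720 & 5040\\
\hline
\mbox{triangulations} & 6 & 24 & 48 & 96 & 192\\
\hline
\end{array}
\]
\begin{center}
{\bf Table 1.} The two sizes of the nonobtuse dissections of $I^n$, and its number of nonobtuse triangulations, which no $0/1$-polytope of dimension $n$ exceeds.
\end{center}

\subsection{Related topics}
Without a condition on the angles, a convex polytope can have a dissection that is smaller than all its triangulations \cite{BBDR}. The question whether this happens for cubes is recorded in \cite{OrSa}. By (C), its nonobtuse version has a negative answer for every $0/1$-polytope.

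The closest work after \cite{BDHK} that we know of is by Brandts and Cihangir \cite{BrCi}. They split nonobtuse binary simplices into mutually orthogonal faces, and prove a one neighbor theorem for a class of such simplices. We do not list the non-products that do have a nonobtuse triangulation. Such a list would contain all nonobtuse binary simplices, including the regular ones that correspond to Hadamard matrices. Nor do we consider dissections with additional vertices.

\subsection{Outline of this paper}
Section \ref{sect2} collects properties of a single nonobtuse binary simplex and its possible neighbors. Section \ref{sect3} describes the dissections that appear in (C). In a dissection, a facet need not have a neighbor at all. Instead, the facets on the two sides of a hyperplane give a linear relation between indicator functions. We study such relations in Section \ref{sect4}. In Section \ref{sect5} we show that any failure to be face-to-face can be detected on an edge, and that it forces all simplices to be path simplices. The statements (A), (B) and (C) then follow.

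\section{Nonobtuse binary simplices}\label{sect2}
We equip $\RR^N$ with an inner product $\langle x,y\rangle=\sum_k\omega_kx_ky_k$ with arbitrary weights $\omega_k>0$. All results, including (A)--(C), are proved in this generality. The weights allow the following reduction. If some coordinates are constant on a flat (an affine subspace) spanned by binary points, we may delete them. If some coincide on the flat, we may merge them into one and add their weights. Like reflections and relabelings of the coordinates, these operations preserve distances and binary points in the flat. We refer to all of them as {\em normalizing}.

We write $e_i$ for the standard basis vectors, $e_M=\sum_{i\in M}e_i$, and $\supp(x)=\{k:x_k\neq0\}$. The smallest face of $I^N$ containing the binary points $v$ and $w$ is denoted by $[v,w]$, and the segment between them by $vw$. From now on all simplices are binary. The simplex with facet $F$ and opposite vertex $v$ is written $F*v$, and the orthogonal projection of $v$ on $\aff F$ is the {\em foot} of $v$.

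\subsection{Supports and feet}
Let $v$ be binary and $x,y\in I^N$. No entry of $x-v$ has the opposite sign to the corresponding entry of $y-v$. Therefore
\begin{equation}\label{basic}
\langle x-v,y-v\rangle\geq 0,\quad\mbox{with equality if and only if }\ \supp(x-v)\cap\supp(y-v)=\emptyset.
\end{equation}
We combine this with two classical facts due to Fiedler \cite{Fie}; see also \cite[Lemma 2.1]{BDHK}. {\sl Each face of a nonobtuse simplex is nonobtuse, and the foot of each vertex lies in the opposite facet.}

\begin{Le}\label{trans}
Let $a,b,c,t$ be distinct vertices of a nonobtuse simplex. If $\supp(t-b)$ meets both $\supp(a-b)$ and $\supp(c-b)$, then the latter two sets meet each other.
\end{Le}
\begin{proof}
The tetrahedron $abct$ has a nonobtuse dihedral angle at the edge $bt$. This means that
\[ \langle a-b,c-b\rangle\,\|t-b\|^2\geq\langle a-b,t-b\rangle\langle t-b,c-b\rangle . \]
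Now apply (\ref{basic}).
\end{proof}

\begin{Le}\label{far}
Let $F*v$ be nonobtuse with affine hull $L$, and let $p$ be the foot of $v$.
\begin{itemize}
\item[{\rm (a)}] Among the binary points of $L$ on its side of $\aff F$, the point $v$ has maximal distance to $\aff F$.
\item[{\rm (b)}] Let $F*v'\subset L$ be nonobtuse and on the same side of $F$, and let $p'$ be the foot of $v'$. Then $p'-v'=p-v$, and $\supp(v'-v)$ is disjoint from $\supp(p-v)$.
\item[{\rm (c)}] If $p$ is binary, then $p$ is a vertex of $F$, and $L$ has no binary points on the other side of $\aff F$.
\end{itemize}
\end{Le}
\begin{proof}
By (\ref{basic}), $\langle u-v,p-v\rangle\geq0$ for all binary $u$, which is (a). In (b), the points $v$ and $v'$ are equally far from $\aff F$ by (a). Hence $p'-v'=p-v$ and $\langle v'-v,p-v\rangle=0$. In (c), $p$ is an extreme point of $I^N$ that lies in $F$, and $\langle u-p,v-p\rangle\geq 0$ for all binary $u$.
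\end{proof}

\subsection{Simplices with trees}
Let $a$ be a vertex of a simplex $S$, and let $a'\neq a$ be a binary point that differs from $a$ only in coordinates that are constant on $S$. We say that $S*a'$ arises by {\em attaching a leaf} at $a$. If $\lambda$ is the barycentric coordinate of $a$ in $S$, then those of $a'$ and $a$ in $S*a'$ are $y$ and $\lambda-y$, where the gradient of $y$ is orthogonal to $S$. A simplex is nonobtuse if and only if the gradients of its barycentric coordinates have pairwise nonpositive inner products. Hence attaching a leaf preserves nonobtuseness.

\begin{Def}{\rm
A simplex obtained from $C$ by successively attaching $r\geq0$ leaves is called {\em $C$ with trees}. A point with trees is an {\em orthogonal} simplex; the attached edges form its tree. It is a {\em path simplex} if this tree is a path, and {\em branched} otherwise.}
\end{Def}

If $S$ is $C$ with trees, we can normalize so that $\aff S=\aff C\times\RR^r$, where the last coordinates $z_1,\dots,z_r$ vanish on $C$. Each vertex of $S$ is then of the form $(c,z)$ with $c$ a vertex of $C$. For fixed $s$, all vertices with $z_s=1$ have the same $c$. In particular, the affine hull of an orthogonal $k$-simplex can be normalized to $\RR^k$, and its tree then consists of edges of $I^k$.

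The faces of a path simplex are path simplices. Up to reflections and relabeling, a path $k$-simplex in $I^k$ is given by $0\leq x_1\leq\dots\leq x_k\leq1$. The ends of its path span a long diagonal of $I^k$, which we call its {\em diagonal}. The simplex is the intersection of $I^k$ with a cone whose apex is the center of $I^k$. This cone contains the line through the diagonal, and its facets lie in hyperplanes $x_i=x_j$ or $x_i+x_j=1$.

The next lemma extends \cite[Lemma 4.1]{BDHK} to simplices of lower dimension.

\begin{Le}\label{path}
If a nonobtuse simplex has vertices $v\neq w$ and lies in $[v,w]$, then it is a path simplex with ends $v$ and $w$.
\end{Le}
\begin{proof}
Reflect so that $v=0$. We have to show that the supports of the vertices form a chain. If vertices $a$ and $b$ had incomparable supports, then $\supp(a-b)$ would meet the two disjoint sets $\supp(v-b)$ and $\supp(w-b)$, contrary to Lemma \ref{trans}.
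\end{proof}

\begin{Le}\label{extend}
Let $F$ be orthogonal and $F*t$ nonobtuse. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $t$ is a leaf attached to $F$;
\item[{\rm (ii)}] $F*t$ is orthogonal, and its tree arises from that of $F$ by replacing an edge $bb'$ with $bt$ and $tb'$;
\item[{\rm (iii)}] $F*t$ is an acute triangle with trees.
\end{itemize}
In cases {\rm (i)} and {\rm (iii)}, some coordinate is constant on $F$ but not on $F*t$.
\end{Le}
\begin{proof}
The edges of the tree of $F$ have disjoint supports. Consider the branches of this tree at any vertex $b$. By Lemma \ref{trans}, $\supp(t-b)$ meets the supports of edges in at most one branch. If it does so in the branch that starts with the edge $bb'$, then it meets $X=\supp(b'-b)$. Indeed, for a suitable vertex $c$ in that branch, $\supp(c-b)$ meets both $\supp(t-b)$ and $X$. Either $c=b'$, or Lemma \ref{trans} applies again.

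Now let $b$ be a vertex of $F$ nearest to $t$. If $\supp(t-b)$ meets no edge support, we have (i). Otherwise take $b'$ and $X$ as above. Since $b'$ is not nearer to $t$ than $b$ is, $\supp(t-b')$ also meets $X$. The first paragraph, applied at $b$ and at $b'$, shows that the set $\supp(t-b)\setminus X=\supp(t-b')\setminus X$ meets no edge support. Thus $F*t$ is the triangle $btb'$ with trees, and this triangle is acute at $b$ and $b'$. If its angle at $t$ is right, we have (ii). Otherwise we have (iii), and a coordinate in which $t$ differs from both $b$ and $b'$ is constant on $F$.
\end{proof}

The following lemma plays the role that the one neighbor theorems have in \cite{BDHK,BrCi}.

\begin{Le}\label{core}
Let the nonobtuse simplex $S=F*a$ be $C$ with trees, where $a$ is a vertex of $C$ at which no leaf is attached. Suppose that the foot $p$ of $a$ is not binary. If $F*u\subset\aff S$ is nonobtuse, then $u\in\aff C$, and $u$ maximizes or minimizes the barycentric coordinate $\lambda$ of $a$ over the binary points of $\aff C$.
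\end{Le}
\begin{proof}
On $\aff S=\aff C\times\RR^r$, the function $\lambda$ does not depend on $z$. So $u$ and its foot $p'$ have the same $z$-coordinates. Suppose that $z_s(u)=1$ for some $s$. Then $p'$ is a convex combination of vertices of $F$ with $z_s=1$. These have a common first component $c$, so that $p'=(c,z(u))$ is binary. By Lemma \ref{far}(c), $a$ and $u$ lie on the same side of $F$. By Lemma \ref{far}(b), $p=a-u+p'$ is integral and hence binary, a contradiction. Thus $u\in\aff C$. The rest is Lemma \ref{far}(a).
\end{proof}

\section{Order polytopes and the triangulation $\TN^n$}\label{sect3}
The path simplices in $O(\Pi)$ whose diagonal joins $0$ to $e_{[n]}$ correspond to the linear extensions of $\Pi$. They form the {\em canonical triangulation} of $O(\Pi)$; see \cite{Sta}.

\begin{Th}\label{order}
A $0/1$-polytope $P$ of dimension $n\geq1$ has a dissection into path simplices if and only if it is an order polytope. If its partial order $\Pi$ has $c$ components, then each such dissection has $\ext(\Pi)$ members, and exactly $2^{c-1}$ of them are triangulations. If $c=1$, there is only one such dissection.
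\end{Th}
\begin{proof}
Given a dissection into path simplices, normalize so that $\aff P=\RR^n$ and one of the simplices has the diagonal from $0$ to $e_{[n]}$. Then $P=I^n\cap\Gamma$, where $\Gamma$ is the union of the cones of the simplices. The cone $\Gamma$ is convex, because it agrees with $P$ near its apex. It contains the line through $0$ and $e_{[n]}$, and so does each of its facets. These facets therefore lie in hyperplanes $x_i=x_j$, and $P=O(\Pi)$ for some $\Pi$. The converse is given by the canonical triangulation. All path $n$-simplices in $I^n$ have the same volume, which gives the number $\ext(\Pi)$.

The vertices of $O(\Pi)$ are the points $e_M$ with $M$ upward closed. Both $e_M$ and its antipode are vertices if and only if $M$ is a union of components. So $P$ contains $2^{c-1}$ long diagonals. Reflecting the coordinates in $M$ reverses the order on these components. Hence, for each of the long diagonals, the path simplices in $P$ with that diagonal form a triangulation. If $c=1$, there are no other path $n$-simplices in $P$. Finally, the two facets of a path simplex that do not contain its diagonal lie in the boundary of $I^n$. Thus in any triangulation by path simplices, neighbors have the same diagonal, and hence all simplices do.
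\end{proof}

\begin{rem}{\rm
The prism over a path simplex of positive dimension has $c=2$. Choosing one of its two triangulations independently over each simplex of the standard triangulation of $I^{n-1}$ gives $2^{(n-1)!}$ nonobtuse dissections of $I^n$. So for large $n$, the triangulations form a very small part of the nonobtuse dissections of the cube.}
\end{rem}

For $M\subset[n]$ with $|M|\geq2$, let $A_M$ be the simplex with vertices $e_i$ $(i\in M)$ and {\em top} $e_M$. By \cite[Section 3]{BDHK}, the following simplices form a triangulation $\TN^n$ of $I^n$ for $n\geq3$: the cube corner $K=\conv\{0,e_1,\dots,e_n\}$, and the simplices
\begin{equation}\label{members}
\conv\big(A_{M_m}\cup\{e_{M_{m+1}},\dots,e_{M_n}\}\big),\qquad M_m\subset\dots\subset M_n=[n],\quad |M_j|=j,\quad 2\leq m\leq n.
\end{equation}
The simplex (\ref{members}) is $A_{M_m}$ with a path attached at its top. For $m=2$ it is orthogonal, and its tree consists of three legs of lengths $1$, $1$ and $n-2$.

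By a {\em copy} of $\TN^n$ we mean its image under reflections in any set of coordinates. Note that $\TN^n$ is invariant under permutations of the coordinates. For $n\geq4$ it contains only one cube corner, so that there are $2^n$ copies. For $n=3$ there are two, one for each of the two tetrahedra spanned by alternate vertices of $I^3$.

\begin{Th}\label{boxthm}
Let $n\geq3$, and let $\ell_i=\sqrt{\omega_i}$ be the edge lengths of $I^n$. Then $\TN^n$ is nonobtuse if and only if {\rm (\ref{box})} holds.
\end{Th}
\begin{proof}
Put $\gamma_i=\ell_i^{-2}$, $\gamma_M=\sum_{i\in M}\gamma_i$ and $m=|M|$. The barycentric coordinates of $A_M$ are $\lambda_0=(\sum_{i\in M}x_i-1)/(m-1)$ and $\lambda_i=x_i-\lambda_0$ for $i\in M$. Hence, for distinct $i,j\in M$,
\[ \langle\nabla\lambda_0,\nabla\lambda_i\rangle=\frac{(m-1)\gamma_i-\gamma_M}{(m-1)^2},\qquad
\langle\nabla\lambda_i,\nabla\lambda_j\rangle=\frac{\gamma_M-(m-1)(\gamma_i+\gamma_j)}{(m-1)^2}. \]
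Taking $M=[n]$ shows that (\ref{box}) is necessary. Conversely, removing $n-m$ terms from the sum in (\ref{box}) gives $\gamma_M\geq(m-1)\max_i\gamma_i$. It follows that $\gamma_i+\gamma_j\geq\gamma_M-(m-2)\gamma_M/(m-1)=\gamma_M/(m-1)$. So each $A_M$ is nonobtuse. The members of $\TN^n$ arise from the $A_M$ or from a point by attaching leaves.
\end{proof}

\section{Linear relations between nonobtuse simplices}\label{sect4}
A {\em chain} in a flat $L$ is a formal integer combination $R=\sum r_SS$ of nonobtuse simplices with affine hull $L$. We say that $S$ {\em occurs} in $R$ if $r_S\neq0$. The chain is a {\em relation} if its function $\sum r_S{\bf 1}_S$ vanishes almost everywhere on $L$. A {\em packing} is a set of such simplices with disjoint relative interiors. We identify a packing with the sum of its members.

Let $H$ be a hyperplane of $L$ with a chosen positive side. We define a chain in $H$ by
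\[ \partial_HR=\sum\pm\, r_S\,(S\cap H), \]
where $S$ runs over the simplices with a facet in $H$, and the sign is that of the side on which $S$ lies. The function of $\partial_HR$ is, almost everywhere on $H$, the jump of the function of $R$ across $H$. Hence if $R$ is a relation, so is $\partial_HR$. Taking such jumps repeatedly is the device behind Hadwiger's invariants in the theory of equidecomposability \cite{Had}.

\subsection{Simplices that occur in no relation}
\begin{Def}{\rm
A simplex $C$ of dimension at least two is {\em rigid} if all its triangles are acute and its vertices are the only binary points of $\aff C$.}
\end{Def}

An acute triangle is rigid. Indeed, by (\ref{basic}) each vertex differs from both others in some coordinate, so that each barycentric coordinate is of the form $x_k$ or $1-x_k$.

\begin{Le}\label{rigid}
A rigid simplex with trees occurs in no relation.
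\end{Le}
\begin{proof}
Let $S$ arise from the rigid simplex $C$ by attaching $r$ leaves. We use induction on $r$. If $r=0$, then $S$ is the only simplex that spans $\aff S$, and the claim is clear.

Let $r>0$, and let $a$ be a vertex of $C$ at which exactly $j\geq1$ leaves are attached. Write $C^+$ for $C$ with these $j$ leaves. Then $S$ is $C^+$ with trees, none of them attached at $a$. In coordinates $(x,y)\in\aff C\times\RR^j=\aff C^+$, the barycentric coordinate of $a$ in $C^+$ is
\[ \lambda(x,y)=\lambda_a(x)-y_1-\dots-y_j, \]
where $\lambda_a$ is its barycentric coordinate in $C$. The binary zeros of $\lambda$ are the points $(c,0)$, with $c\neq a$ a vertex of $C$, and the points $(a,e_i)$. These are the vertices of the facet $C'$ of $C^+$ opposite $a$. By (\ref{basic}) and the acuteness of the triangles of $C$, any three of them form an acute triangle. So $C'$ is rigid, and the facet $F$ of $S$ opposite $a$ is $C'$ with $r-j$ leaves.

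Suppose that $S$ occurs in a relation $R$. By induction, $F$ does not occur in $\partial_{\aff F}R$. Hence some $F*u$ with $u\neq a$ occurs in $R$. The foot of $a$ lies in $C'$ and differs from $a$ both in $x$ and in $y$, so it is not binary. The only binary maximizer of $\lambda$ is $a$. Lemma \ref{core} therefore gives $u=(c,e_{[j]})$ for a vertex $c\neq a$ of $C$. Let $c'$ be a third vertex of $C$. The edges from $(c,0)$ to $u$ and to $(c',0)$ have disjoint supports, and the support of the edge from $(c,0)$ to $(a,e_1)$ meets both. This contradicts Lemma \ref{trans}.
\end{proof}

\begin{Co}\label{up}
Let $R$ be a relation. If an orthogonal simplex occurs in $\partial_HR$, then an orthogonal simplex occurs in $R$.
\end{Co}
\begin{proof}
If $F$ occurs in $\partial_HR$, then some $F*t$ occurs in $R$. Lemma \ref{rigid} excludes case (iii) of Lemma \ref{extend}.
\end{proof}

\begin{Co}\label{force}
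Let $S=F*a$ occur in a relation $R$ in $\RR^k$. Suppose that $S$ is $C$ with trees, where $C$ is full-dimensional in a face $Q$ of $I^k$ and $a$ is a vertex of $C$ at which no leaf is attached. Suppose also that the facet $C'$ of $C$ opposite $a$ is rigid, and that its equation in $Q$ involves every coordinate that varies on $Q$. Let $\bar a$ be the antipode of $a$ in $Q$. Then $F*\bar a$ occurs in $R$ with the same coefficient as $S$.
\end{Co}
\begin{proof}
The barycentric coordinate of $a$ has a unique maximizer on $Q$, which is $a$ by Lemma \ref{far}(a). Its unique minimizer is then $\bar a$. In particular, it does not vanish at $\bar a$. The foot of $a$ differs from $a$ in every coordinate that varies on $Q$, and it is not $\bar a$, so it is not binary. By Lemma \ref{core}, only $S$ and $F*\bar a$ can contribute to the coefficient of $F$ in $\partial_{\aff F}R$, and they lie on opposite sides of $F$. That coefficient is zero by Lemma \ref{rigid}.
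\end{proof}

\subsection{Relations containing a branched simplex}
\begin{Le}\label{all}
If one member of a copy of $\TN^k$ occurs in a relation in $\RR^k$, then all members of that copy occur, with the same coefficient.
\end{Le}
\begin{proof}
We may assume that the copy is $\TN^k$ itself. If $|M|\geq3$, all triangles of $A_M$ are acute by (\ref{basic}). Now let $|M|\geq 2$ and $l\notin M$. In the face $[0,e_M+e_l]$, the facet of $A_{M\cup\{l\}}$ opposite $e_l$ has the equation
\[ \sum_{i\in M}x_i-(|M|-1)x_l=1. \]
Its only binary solutions are the $e_i$ with $i\in M$ and the point $e_M+e_l$. So this facet is rigid. The antipode of $e_l$ in the face is $e_M$. Thus Corollary \ref{force} leads from a simplex (\ref{members}) with $m<k$ to the one obtained by omitting $M_m$ from the sequence of sets, and back. In the same way it leads from $A_{[k]}$ to $K$ and back, across the rigid facet in $x_1+\dots+x_k=1$. These steps connect all members of $\TN^k$.
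\end{proof}

For $k=5$, the two steps in the next proof are those of the computation in \cite[Theorem 4.8]{BDHK}.

\begin{Le}\label{wrong}
Let $k\geq5$. The simplex $S$ that arises from $A_{[k-1]}$ by attaching the leaf $e_1+e_k$ at $e_1$ occurs in no relation.
\end{Le}
\begin{proof}
Put $J=\{2,\dots,k-1\}$, $j=|J|\geq3$ and $s=\sum_{i\in J}x_i$. Let $S'$ be the simplex with vertices
\[ e_i\ \ (i\in J),\qquad g=e_J+e_1,\qquad g'=e_J+e_k,\qquad h=e_1+e_k. \]
It arises from $S$ by replacing $e_1$ with its antipode $g'$. At each vertex of $S'$ the supports of the edges meet pairwise, so all triangles of $S'$ are acute. The facets of $S'$ opposite $g'$ and opposite $e_2$ have the equations
\[ s-(j-1)x_1+jx_k=1\qquad\mbox{and}\qquad 2s+x_1+x_k-(2j-1)x_2=2. \]
Both involve all coordinates. In the first, the values $(0,0)$, $(1,0)$, $(1,1)$ and $(0,1)$ of $(x_1,x_k)$ give $s=1$, $s=j$, $s=0$ and $s<0$. In the second, $x_2=0$ gives $2s+x_1+x_k=2$, and $x_2=1$ gives $s=j$ and $x_1+x_k=1$. In each case the binary solutions are just the vertices of the facet. So both facets are rigid.

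If $S$ occurs in a relation, then by Corollary \ref{force} so does $S'$, and so does the simplex obtained from $S'$ by replacing $e_2$ with $u=e_{[k]}-e_2$. However,
\[ \supp(h-u)=J\setminus\{2\},\qquad\supp(g-u)=\{2,k\},\qquad\supp(e_3-u)=[k]\setminus\{2,3\}. \]
The first two sets are disjoint and the third meets both, contrary to Lemma \ref{trans}.
\end{proof}

\begin{Th}\label{branched}
Let $\UU$ and $\WW$ be packings in $\RR^k$ with the same union. If a branched simplex occurs in $R=\UU-\WW$, then all members of a copy of $\TN^k$ occur in $R$, and this copy equals $\UU$ or $\WW$.
\end{Th}
\begin{proof}
By Lemma \ref{all}, it suffices to find one member of a copy of $\TN^k$ in $R$. For this we may discard the common members of $\UU$ and $\WW$. We use induction on $k\geq3$. A branched tetrahedron is a cube corner, which settles $k=3$. Let $k\geq4$. For each facet hyperplane $G$ of $I^k$, the relation $\partial_GR$ is again a difference of two packings with the same union.

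Suppose first that a branched simplex occurs in some $\partial_GR$. By induction and after normalizing, $G$ is given by $x_k=0$ and $A_{[k-1]}$ occurs in $\partial_GR$. So a simplex with this facet occurs in $R$. Its remaining vertex has a binary foot, and is therefore a leaf attached to $A_{[k-1]}$. If $k\geq5$, it is attached at the top by Lemma \ref{wrong}. If $k=4$, we may assume so, because reflections in pairs of coordinates permute the vertices of $A_{[3]}$ transitively. In both cases we have found a member of $\TN^k$.

Suppose now that no branched simplex occurs in any $\partial_GR$. Let $S$ be any branched simplex in $R$, say $S\in\UU$. Call a leaf $t$ of its tree {\em removable} if the facet opposite $t$ is branched. This facet lies in some $G$ and must cancel in $\partial_GR$. So $\WW$ contains a simplex $S_t$ that arises from $S$ by deleting $t$ and attaching a leaf, in the same coordinate direction, at another vertex.

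Let $t\neq t'$ be removable leaves. Normalize so that $(x_1,x_2)$ equals $(1,0)$ at $t$, equals $(0,1)$ at $t'$, and vanishes on the face $E$ spanned by the other vertices of $S$. The simplices $S_t$ and $S_{t'}$ are distinct members of $\WW$ that contain $E$. If the new leaf of $S_t$ were attached at a vertex of $E$, then $S_t$ would fill the whole wedge $x_1,x_2\geq0$ near a relative interior point of $E$, and it would overlap $S_{t'}$. Hence the new leaf of $S_t$ is attached at $t'$.

It follows that $S$ has at most two removable leaves. In a tree with four or more leaves, all leaves are removable. So the tree of $S$ consists of three legs. The end of a leg of length at least two is removable, so the lengths are $1\leq p\leq q$. If $p\geq2$, the previous paragraph gives a branched simplex in $R$ with legs of lengths $1$, $p-1$ and $q+1$. Repeating this, we reach the lengths $1$, $1$ and $k-2$. That simplex belongs to a copy of $\TN^k$.
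\end{proof}

\subsection{Relations without branched simplices}
The {\em path part} $R_{\rm path}$ of a chain $R$ is obtained by deleting all terms that are not path simplices.

\begin{Le}\label{clean}
If no branched simplex occurs in a relation $R$ in $\RR^k$, then $R_{\rm path}$ is a relation.
\end{Le}
\begin{proof}
For $k\leq1$ we have $R=0$. Let $k\geq2$, and let $G$ be a facet hyperplane of $I^k$. A simplex $S$ of $R$ with a facet $F$ in $G$ arises from $F$ by attaching a leaf. If $F$ is orthogonal, then so is $S$, and hence both are path simplices. Thus no branched simplex occurs in $\partial_GR$, and $\partial_G(R_{\rm path})=(\partial_GR)_{\rm path}$. By induction this is a relation. So the function of $R_{\rm path}$ vanishes near almost every boundary point of $I^k$. Inside $I^k$ it is constant along the open rays from the center. Hence it vanishes almost everywhere.
\end{proof}

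\section{Uniqueness}\label{sect5}
In this section, $\DD$ is a nonobtuse dissection of a $0/1$-polytope $P$ of dimension $n\geq1$. The faces of its simplices are called the faces of $\DD$. Each facet of $P$ is dissected by the $(n-1)$-faces of $\DD$ that it contains. By repeating this, we obtain an {\em induced} nonobtuse dissection $\DD_Q$ of each face $Q$ of $P$. It may depend on the chosen sequence of faces from $P$ down to $Q$; any choice will do.

A {\em wall} is a hyperplane $H$ of $\aff P$ that meets the relative interior of $P$. The indicator function of $P$ has no jump across a wall. Hence $\partial_H\DD$ is a relation, and it is the difference of two packings with the same union.

\begin{Def}{\rm
A face $\sigma$ of $\DD$ is {\em complete} if it is a face of each simplex of $\DD$ that meets its relative interior.}
\end{Def}

Equivalently, the simplices that have $\sigma$ as a face cover a neighborhood in $P$ of each relative interior point of $\sigma$. It suffices to check this at one such point, since the tangent cones of $P$ and of these simplices are the same at all of them. We will show that:
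\begin{itemize}
\item if all edges of $\DD$ are complete, then $\DD$ is a triangulation (Section \ref{sect5.1});
\item otherwise, $\DD$ consists of path simplices (Section \ref{sect5.2}).
\end{itemize}

\subsection{Dissections in which all edges are complete}\label{sect5.1}
We begin with a known principle: nonobtuse angles give convex stars, and convex stars give flag complexes. See Leung and Reiner \cite{LeRe} for fans, and \cite[Corollary 1.2.3]{Adi} for the convexity of stars. We include a proof of the version that we need.

\begin{Le}\label{flag}
In a nonobtuse triangulation of $P$, any set of vertices that are pairwise joined by edges spans a face.
\end{Le}
\begin{proof}
Fix a vertex $v$. The tangent cone $\Gamma$ of $P$ with apex $v$ is subdivided by the tangent cones of the simplices $S$ that contain $v$. Let $\psi$ be the continuous function on $\Gamma$ that equals the barycentric coordinate $\lambda^S_v$ on the cone of $S$. Consider neighbors $S=F*a$ and $S'=F*u$ with $v\in F$. The segment $au$ meets $\aff F$ in a convex combination of the feet of $a$ and $u$, hence in a point of $F$. Since $\lambda_v^S(a)=0$, we get $\lambda_v^S(u)\geq0=\lambda_v^{S'}(u)$. So $\psi$ is concave across $F$. It is therefore concave along generic segments, and by continuity on all of $\Gamma$.

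Thus the union $\{x\in\Gamma:\psi(x)\geq0\}$ of the simplices containing $v$ is convex. If $v$ is joined to all vertices of a face $\sigma$, this union contains the barycenter of $\sigma$. Then $\sigma$ is a face of a simplex containing $v$. The lemma follows by induction on the number of vertices in the set.
\end{proof}

\begin{Th}\label{complete}
If all edges of $\DD$ are complete, then $\DD$ is a triangulation.
\end{Th}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $Q$ be a face of $P$. By completeness, the edges of $\DD_Q$ are exactly the edges of $\DD$ that lie in $Q$, and they are complete in $\DD_Q$. This has two consequences.
\begin{itemize}
\item[(a)] Vertices that lie in a common proper face $Q$ of $P$ and are pairwise joined by edges of $\DD$ span a nonobtuse simplex.
\item[(b)] If $vw$ is an edge of $\DD$ and $u\neq v$ is a vertex of $P$ in $[v,w]$, then $vu$ is an edge of $\DD$.
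\end{itemize}
Statement (a) follows from the inductive hypothesis and Lemma \ref{flag}. For (b), take $Q=P\cap[v,w]$. By Lemma \ref{path}, the simplices of $\DD_Q$ containing $vw$ are path simplices with diagonal $vw$. They cover a neighborhood in $Q$ of the midpoint of $vw$. After normalizing $\aff Q$, each of them is the intersection of the cube with a cone at this midpoint. So they cover $Q$, and $u$ is a vertex of one of them.

The main step is to show that {\sl $\DD$ has no two distinct faces $F*v$ and $F*v'$ that span the same flat and lie on the same side of $F$.} Suppose that it has. Reflect so that $v=0$, and let $p$ be the foot of $v$. By Lemma \ref{far}(b), the foot of $v'$ is $v'+p$, and $Y=\supp(p)$ is disjoint from $\supp(v')$. If $p$ were binary, then the edge from $0$ to $v'+p$ and the edge from $v'$ to $p$ would be distinct edges of $\DD$ with the same midpoint, contrary to completeness. So $p$ is not binary.

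Write the two feet as convex combinations, with positive coefficients, of vertices of $F$. This gives two sets $A$ and $B$ of nonzero binary vectors supported in $Y$, each having $p$ as a weighted average with positive weights, such that all $a\in A$ and all $v'+b$ with $b\in B$ are vertices of $F$. We claim that there are $a\in A$, $b\in B$ and $k,l\in Y$ with
\begin{equation}\label{pattern}
a_k=b_k=1\qquad\mbox{and}\qquad a_l=b_l=0.
\end{equation}
This is clear if $p_k>p_l$ for some $k,l\in Y$. Otherwise $p$ is constant on $Y$, with a value less than one. Then some $a'\in A$ and some $b'\in B$ are nonconstant on $Y$. The pairs $(a'_k,b'_k)$ with $k\in Y$ do not lie on one side of the unit square, so they include two opposite corners. That is, $a'_k\neq a'_l$ and $b'_k\neq b'_l$ for some $k,l\in Y$. Since $p_k=p_l$, each of $A$ and $B$ then has a member with entry $1$ at $k$ and $0$ at $l$. This proves (\ref{pattern}).

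The four points $0$, $v'$, $a$ and $v'+b$ lie in the face $x_l=0$ of $P$, which is proper because $p_l>0$. Five of the six segments between them are edges of $F*v$ or $F*v'$. The sixth, from $0$ to $v'$, is an edge by (b), because $v'\in[0,v'+b]$. By (a), the four points span a nonobtuse tetrahedron. But the support of $v'+b$ meets the disjoint supports of $v'$ and $a$. This contradicts Lemma \ref{trans} and completes the main step.

Now suppose that there is a nonzero relation consisting of faces of $\DD$. Choose one, $R$, of least dimension. This dimension is positive, and $\partial_HR=0$ for all $H$. A generic oriented line that meets the simplices of $R$ first enters their union through the relative interior of a facet $F$ of one of them. Since $\partial_{\aff F}R=0$, a second simplex of $R$ has the facet $F$. It lies on the same side of $F$, or the line would have met it earlier. This contradicts the main step.

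Hence $\partial_H\DD=0$ for each wall $H$. In other words, each $(n-1)$-face of $\DD$ that is not in the boundary of $P$ is a facet of two simplices. Let $x\in P$. By following a generic segment close to $x$, we can link any two simplices that contain $x$ by a sequence of simplices in which consecutive ones share a facet containing $x$. So the smallest face containing $x$ is the same in all these simplices, and $\DD$ is a triangulation.
\end{proof}

\subsection{Dissections with an incomplete edge or a path simplex}\label{sect5.2}
\begin{Le}\label{incomplete}
If $\DD$ has an incomplete edge, then an orthogonal simplex occurs in $\partial_H\DD$ for some wall $H$.
\end{Le}
\begin{proof}
Let $vw$ be incomplete. Choose an inclusion-maximal incomplete face $\tau$ with $vw\subset\tau\subset[v,w]$. It has dimension $k<n$, and it is a path simplex by Lemma \ref{path}. Fix a relative interior point $x$ of $\tau$ as the origin.

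Consider chains $R$ in flats $L\supset\tau$ all of whose simplices have $\tau$ as a face. Replacing each simplex by its tangent cone at $x$ turns the function of $R$ into a function $f_R$ on the vector space $L/\aff\tau$. For a hyperplane $H\supset\tau$ of $L$, the jump of $f_R$ across $H$ is $f_{\partial_HR}$. Here we disregard sets of measure zero, and the support of a function means its closed essential support.

Let $R_n$ be the sum of the simplices of $\DD$ that have $\tau$ as a face, and let $\Gamma$ be the tangent cone of $P$ at $x$, modulo $\aff\tau$. Since $\tau$ is incomplete, $f_{R_n}$ takes each of the values $0$ and $1$ on an open subset of $\Gamma$. So it has a nonzero jump across some wall $H\supset\tau$. Put $R_{n-1}=\partial_HR_n$.

Let $h$ be an affine function that is zero on $[v,w]$ and positive on the rest of the cube. It defines a linear function modulo $\aff\tau$. We claim that
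\begin{equation}\label{pointed}
h(\xi)>0\quad\mbox{for each $\xi\neq0$ in the support of $f_{R_{n-1}}$.}
\end{equation}
Such a $\xi$ lies in the cone of a simplex $S$ of $R_n$. A small positive multiple of $\xi$ is therefore represented by a point $y$ close to $x$ in the relative interior of a face $\tau'\supsetneq\tau$ of $S$. If $h(\xi)\leq0$, then $\tau'\subset[v,w]$, so that $\tau'$ is complete by the choice of $\tau$. Then the simplices of $R_n$ cover a neighborhood of $y$ in $P$. Hence $f_{R_n}$ agrees near $\xi$ with the indicator function of $\Gamma$, which has no jump across the wall $H$. This contradiction proves (\ref{pointed}).

On a space of positive dimension, a nonzero function with property (\ref{pointed}) is not constant. So if $k<n-1$, then $f_{R_{n-1}}$ has a nonzero jump across a hyperplane $L_{n-2}\supset\tau$ of $H$. The support of this jump lies in that of $f_{R_{n-1}}$, so the jump has property (\ref{pointed}) as well. Continuing in this way, we find flats $H\supset L_{n-2}\supset\dots\supset L_k=\aff\tau$ such that
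\[ \partial_{L_k}\cdots\partial_{L_{n-2}}\partial_HR_n=r\tau\qquad\mbox{with } r\neq0. \]
If $R_n$ is replaced by $\DD$, the added simplices do not contribute to the coefficient of $\tau$. Hence $\tau$ occurs in the relation $\partial_{L_k}\cdots\partial_{L_{n-2}}\partial_H\DD$. Now apply Corollary \ref{up} a total of $n-1-k$ times.
\end{proof}

\begin{Le}\label{wall}
Let $H$ be a wall.
\begin{itemize}
\item[{\rm (a)}] If a simplex of $\DD$ has a facet in $H$ that is a path simplex, then it is itself a path simplex.
\item[{\rm (b)}] No branched simplex occurs in $\partial_H\DD$.
\end{itemize}
\end{Le}
\begin{proof}
Let $F*t\in\DD$ with $F\subset H$ orthogonal. A coordinate that is constant on $F$ equals $0$ or $1$ at a relative interior point of $P$, so it is constant on $P$. Thus we are in case (ii) of Lemma \ref{extend}. This proves (a).

Suppose that $F$ is branched and occurs in $\partial_H\DD$, so that $n\geq4$. By case (ii), we can normalize so that $\aff P=\RR^n$ and $H$ is given by $x_1=x_2$. Merging $x_1$ and $x_2$ identifies $H\cap I^n$ with $I^{n-1}$. Let $F'*t'$ be any simplex of $\DD$ with $F'\subset H$. Then $t'$ equals $(1,0,z)$ or $(0,1,z)$ with $z$ binary, and its foot is $(\theta,\theta,z)$ with $0<\theta<1$. The foot lies in $F'$, so $(0,0,z)$ and $(1,1,z)$ are vertices of $F'$. Therefore each simplex in $\partial_H\DD$ contains an edge of $I^{n-1}$. On the other hand, a reflected copy of $A_{[n-1]}$ occurs in $\partial_H\DD$ by Theorem \ref{branched}, and it contains no edge of $I^{n-1}$. This contradiction proves (b).
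\end{proof}

\begin{Th}\label{allpath}
If $\DD$ is not a triangulation, or if it contains a path simplex, then all its simplices are path simplices and $P$ is an order polytope.
\end{Th}
\begin{proof}
If $\DD$ is not a triangulation, then by Theorem \ref{complete} and Lemma \ref{incomplete} an orthogonal simplex occurs in $\partial_H\DD$ for some wall $H$. By Lemma \ref{wall} it is a path simplex, and it is a facet of a path simplex of $\DD$. So in either case $\DD$ contains a path simplex.

Suppose that it also contains a simplex of another kind. Following a generic segment between the two, we find a wall $H$ and simplices $S,S'\in\DD$ on opposite sides of $H$ whose facets $F,F'\subset H$ have a common relative interior point $y$, such that $S$ is a path simplex and $S'$ is not. Then $F$ is a path simplex, so $H$ can be normalized to $\RR^{n-1}$. By Lemma \ref{wall}(a), $F'$ is not a path simplex. No other simplex of $\DD$ contains $y$. So the function of $(\partial_H\DD)_{\rm path}$ equals $\pm1$ near $y$. This contradicts Lemmas \ref{wall}(b) and \ref{clean}. The last statement follows from Theorem \ref{order}.
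\end{proof}

\subsection{Proof of the main results}
\begin{Th}\label{unique}
If $P$ is not an order polytope, then it has at most one nonobtuse dissection, and this dissection is a triangulation.
\end{Th}
\begin{proof}
By Theorem \ref{allpath}, each nonobtuse dissection of $P$ is a triangulation without path $n$-simplices. Suppose that $\DD$ and $\DD'$ are two different ones. By Lemma \ref{flag}, one of them, say $\DD$, has an edge $vw$ that the other does not have. Put $Q=P\cap[v,w]$. A simplex of $\DD_Q$ that contains $vw$ is a path simplex by Lemma \ref{path}, and it occurs in the relation $\DD_Q-\DD'_Q$. This relation arises from $\DD-\DD'$ by applying operators $\partial_H$ along a sequence of faces from $P$ down to $Q$. By Corollary \ref{up}, an orthogonal simplex occurs in $\DD-\DD'$. It is not a path simplex, so it is branched. After normalizing $\aff P$ to $\RR^n$, Theorem \ref{branched} gives $P=I^n$. But this is an order polytope.
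\end{proof}

\begin{Th}
The statements {\rm (A)}, {\rm (B)} and {\rm (C)} of the introduction hold.
\end{Th}
\begin{proof}
We start with (C). Normalize so that $P=O(\Pi)$. Let $\DD_0$ be the canonical triangulation and let $\DD$ be any nonobtuse dissection. If no branched simplex occurs in $\DD-\DD_0$, then $\DD_{\rm path}-\DD_0$ is a relation by Lemma \ref{clean}. The path simplices of $\DD$ then cover $P$, so there are no others. If a branched simplex does occur, then $n\geq3$, and by Theorem \ref{branched} we have $P=I^n$ and $\DD$ is a copy of $\TN^n$. The remaining assertions of (C) were proved in Section \ref{sect3}.

By Theorem \ref{unique}, we need to prove (A) only for order polytopes. If $\Pi$ is disconnected, then $P$ is a product. If $\Pi$ is connected, then by (C) and Theorem \ref{order} the canonical triangulation is the only nonobtuse dissection.

In (B), the canonical triangulation gives one implication. Conversely, let $P_1\times P_2$ have a nonobtuse dissection, and let $E_i$ be an edge of $P_i$. The face $P_1\times E_2$ has an induced nonobtuse dissection. Reflecting the coordinates that vary on $E_2$ maps this face onto itself. If the face were not an order polytope, then by Theorem \ref{unique} its dissection would be a triangulation that is invariant under this reflection. That is impossible: a triangulation contains exactly one diagonal of the rectangle $E_1\times E_2$, and the reflection exchanges the two diagonals. So $P_1\times E_2$ is an order polytope. Its canonical triangulation induces a triangulation of $P_1$ by path simplices, so $P_1$ is an order polytope by Theorem \ref{order}. The same holds for $P_2$. Hence $P_1\times P_2$ is the order polytope of the disjoint union of the two partial orders.
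\end{proof}

\begin{rem}{\rm
Statement (A) does not extend to lattice polytopes. The convex hull of the square $I^2\times\{0\}$ and the points $(0,0,1)$ and $(1,0,-1)$ is not a product. It is the union of two pyramids over the square. Each of them splits into two path tetrahedra, and the two splittings use different diagonals of the square.}
\end{rem}

\end{document}
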